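\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\pa}{\partial}

\begin{document}

\title[Legendrian contact homology in $P\times\R$]{A short proof that Legendrian contact homology in $P\times\R$ is well defined}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove the theorem of Ekholm, Etnyre and Sullivan that the contact homology DGA of a closed Legendrian submanifold of $P\times\R$, with $P$ exact symplectic, is well defined up to stable tame isomorphism. Transversality follows from the irrationality of one exponent at the positive puncture. Invariance follows because the DGA of the trace of a short isotopy is a stabilization of the DGA of each of its two ends.
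\end{abstract}

\maketitle

\section{Introduction and main results}

Let $P$ be a $2n$-manifold with an exact symplectic form $\omega=-d\theta$ and with finite geometry at infinity. The form $\alpha=dz-\theta$ makes $P\times\R$ a contact manifold; all $1$-jet spaces of closed manifolds, as well as $\R^{2n+1}$, arise in this way. Chekanov \cite{Ch} and Eliashberg, Givental and Hofer \cite{EGH} attached to a closed Legendrian submanifold $L$ a differential graded algebra (DGA). Its generators are the Reeb chords of $L$, its differential counts holomorphic disks, and its homology is the \emph{Legendrian contact homology} of $L$. Ekholm, Etnyre and Sullivan supplied the foundations, first for $P=\C^n$ \cite{EES2,EES3} and then in general \cite{EES4}. We give a shorter proof of the main theorem of \cite{EES4}. The terms in the statement are defined in Section~\ref{ch.sec}.

\begin{thm}\label{main.thm}
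Consider closed, chord generic Legendrian submanifolds of $P\times\R$, and compatible almost complex structures with finite geometry at infinity.
\begin{enumerate}
\item Given $L$, any $J$ can be made regular by a $C^\infty$-small perturbation near the double points. For regular $J$, counting rigid disks defines a DGA $\A(L,J)$. Its coefficient ring is $\Z[H_1(L)]$ if $L$ has a spin structure, and $\Z_2[H_1(L)]$ in general.
\item If $L_0$ and $L_1$ are Legendrian isotopic and $J_i$ is regular for $L_i$, then $\A(L_0,J_0)$ and $\A(L_1,J_1)$ are stable tame isomorphic. Here spin structures and $H_1$ are carried along the isotopy.
\end{enumerate}
In particular, contact homology is an invariant of Legendrian isotopy classes.
\end{thm}

The proof in \cite{EES4} modifies the long arguments of \cite{EES2,EES3}. It takes $J$ integrable and $L$ real analytic near the double points, obtains transversality by Schwarz reflection, and follows the moduli spaces through the bifurcations of an isotopy. We replace this by two observations.

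The first concerns transversality. A disk need not have an injective point (see \cite{Pe} for the structure of such disks). However, among its branches through the double point at the positive puncture, exactly one has a corner. Pair a cokernel element with a variation of $J$ supported at distance $r$ from that point. If the angles of the double point are generic, the corner contributes an irrational power of $r$, while the other branches contribute only rational powers. So no cancellation is possible.

The second concerns invariance. The trace of a short isotopy is a Legendrian submanifold of one dimension more, whose DGA contains the DGAs of both ends. The leading terms of its differential come from bigons in the plane, and these terms alone show that it is a stabilization of either end. Thus we need no parametrized moduli spaces, no handle-slide disks, no disks at a degenerate chord, and no chain maps or homotopies. Changes of $J$, births of chords and triple points are treated together.

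The trace, with its two minima and one maximum, its thin strips and its confinement by the maximum principle, is due to Ekholm, Etnyre and Sullivan \cite[\S4.3]{EES3}, who apply it at bifurcation moments. Its DGA was studied as a mapping cylinder by Ekholm and K\'alm\'an \cite{EK} and by Pan and Rutherford \cite{PR}. Cancelling generators in order of length goes back to \cite{Ch}. Dimitroglou Rizell and Sullivan \cite[Proposition 1.10]{DS} also derive stable tame isomorphisms from a fine subdivision and length estimates; they work in the symplectization and start from the fact that concordance maps are homotopy equivalences. To our knowledge, the transversality argument and the reduction of invariance to leading terms in a single DGA are new. We use no theorem from these papers. The analysis we quote is monotonicity and the general theory of holomorphic polygons, as listed in Subsection~\ref{setup.sec}.

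\begin{rmk}
Nothing is assumed about $c_1(P)$, and $J$ need not be integrable anywhere, so part (2) includes the structures used in \cite{EES4}. We fix signs by the orientation lines of \cite{Se,FOOO}. In \cite{EES3,EES4} the same determinant lines are oriented from the spin structure by means of capping operators, and we do not compare the two sets of sign formulas. The sign rule enters our proof of invariance only through $\pa^2=0$ and the last sentence of Lemma~\ref{ends.lma}.
\end{rmk}

Section~\ref{ch.sec} defines the DGA and derives Theorem~\ref{main.thm} from three propositions. The two that concern moduli spaces are proved in Section~\ref{mod.sec}, and the one that concerns the trace in Section~\ref{trace.sec}.

\section{Contact homology}\label{ch.sec}

Subsections~\ref{mfd.sec}--\ref{diff.sec} set up the DGA. Subsection~\ref{inv.sec} proves its invariance, with the construction of the trace postponed.

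\subsection{The contact manifold}\label{mfd.sec}

Let $\Pi\colon P\times\R\to P$ be the projection. Our sign convention gives $\omega=dx\wedge dy$ when $\theta=y\,dx$; the opposite one replaces disks by their mirror images. All almost complex structures are smooth and compatible with $\omega$.

As in \cite{EES4}, $J$ has \emph{finite geometry at infinity} if its metric is complete, has injectivity radius bounded below, and satisfies a uniform quadratic isoperimetric inequality in small balls. By the monotonicity lemma \cite[Proposition 4.3.1]{Si}, a holomorphic curve that passes through the center of a ball of fixed small radius and leaves the ball has a definite amount of area in it. We use only the following consequence.
\begin{itemize}
\item[(F)] For each compact $K\subset P$ and each $E>0$ there is a compact $K'\supset K$ with this property. A map from a disk to $P$ with boundary in $K$ cannot leave $K'$ if its part over $K'\setminus K$ is $J$-holomorphic of area at most $E$.
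\end{itemize}

\subsection{The graded algebra}\label{alg.sec}

A \emph{chord} $c$ of $L$ is a pair of points $c^\pm\in L$ with a common projection $c^*\in P$ and with length $\ell(c)=z(c^+)-z(c^-)>0$. It is \emph{transverse} if the two sheets of $\Pi(L)$ meet transversely at $c^*$. We call $L$ \emph{chord generic} if it has finitely many chords, all transverse and with distinct projections. Every closed $L$ becomes chord generic after a small isotopy. For the sake of the trace, the definitions below also allow non-compact $L$.

Let $R=\Z[H_1(L)]$ if $L$ is given an orientation and a spin structure. Otherwise let $R=\Z_2[H_1(L)]$ and ignore all signs. The algebra $\A$ is the free unital associative $R$-algebra on the chords. Join each chord endpoint by a \emph{base path} to a base point in its component. Then every path between chord endpoints has a class in $H_1(L)$.

We use the grading of \cite[\S2.2]{EES4}. For $A\in H_1(L)$, $|A|$ is minus the Maslov index. For a chord, $|c|+1$ is the index of the Cauchy--Riemann problem on the half-plane whose boundary condition is $TL$ along the base paths from $c^+$ to $c^-$. These numbers are computed in fixed trivializations of $TP$ and are defined modulo the values of $2c_1(P)$. If $L$ is disconnected or $H_1(P)$ has torsion, we keep only the parities determined by the orientation.

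An \emph{elementary automorphism} sends one generator $c$ to $\pm Ac+w$, where $A\in H_1(L)$ and $w$ does not involve $c$, and fixes the others. A \emph{tame isomorphism} is a DGA isomorphism composed of elementary automorphisms and a bijection of generators. A \emph{stabilization} adjoins pairs of generators $e,e'$ with $\pa e=e'$ and $\pa e'=0$. Two DGAs are \emph{stable tame isomorphic} if they have tame isomorphic stabilizations. This is an equivalence relation, and it preserves homology \cite{Ch,ENS}.

\subsection{The differential}\label{diff.sec}

Let $\HH$ be the closed upper half-plane. A \emph{disk} with positive puncture at $a$ and negative punctures at $b_1,\dots,b_m$, $m\ge0$, consists of
\begin{itemize}
\item real points $p_1<\dots<p_m$;
\item a non-constant $J$-holomorphic map $u\colon\HH\setminus\{p_1,\dots,p_m\}\to P$ of finite area, converging to $a^*$ at $\infty$ and to $b_j^*$ at $p_j$;
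\item a continuous lift $\bar u$ of its boundary to $L$ which, in the direction of the boundary, jumps from $a^-$ to $a^+$ at $\infty$ and from $b_j^+$ to $b_j^-$ at $p_j$.
\end{itemize}
A disk with $m=1$ is a \emph{strip}. The boundary arcs define a class $A(u)\in H_1(L)$. By Stokes' theorem,
\begin{equation}\label{area.eq}
0<\operatorname{area}(u)=\ell(a)-\ell(b_1)-\dots-\ell(b_m).
\end{equation}
Call $(L,J)$ \emph{confined} if all disks and their lifts stay in fixed compact subsets of $P$ and $L$. By (F), this holds when $L$ is closed and $J$ has finite geometry at infinity.

Let $\tM$ be the space of disks with given chords, and let $\M$ be its quotient by the free action of the translations and dilations of $\HH$. Let $D_u$ be the linearized Cauchy--Riemann operator, with the punctures fixed. The expected dimension of $\M$ at $u$ is $d(u)=\operatorname{ind}D_u+m-2$, and $u$ is \emph{rigid} if $d(u)=0$. A disk is \emph{regular} if the linearization, including the motion of the punctures, is onto. We call $J$ \emph{regular} if every disk with $d(u)\le1$ is regular.

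\begin{prop}\label{trans.prop}
Let $L$ be chord generic, let $\mathcal C$ be a set of chords, and let $U$ be a neighborhood of their projections. Any $J$ has arbitrarily $C^\infty$-small perturbations, supported in $U$, for which all disks with positive puncture in $\mathcal C$ are regular.
\end{prop}

\begin{prop}\label{dsq.prop}
Let $L$ be chord generic, $J$ regular and $(L,J)$ confined. Then there are finitely many rigid disks up to reparametrization. With the signs of Subsection~\ref{sign.sec}, the formula
\[
\pa a=\sum_{u\text{ rigid, positive puncture at }a}\operatorname{sign}(u)\,A(u)\,b_1\cdots b_m
\]
extends by the graded Leibniz rule to an $R$-linear map of degree $-1$ with $\pa^2=0$.
\end{prop}

These two propositions give Theorem~\ref{main.thm}(1).

\subsection{Invariance of contact homology}\label{inv.sec}

Call a smooth path $(L_t,J_t)$, $0\le t\le1$, with $L_t$ closed, \emph{generic} if the following hold.
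\begin{itemize}
\item Outside a compact set $K$, whose interior contains every $\Pi(L_t)$, the structure $J_t$ is independent of $t$ and has finite geometry at infinity.
\item Each $L_t$ has finitely many chords, and all but finitely many $L_t$ are chord generic.
\item If $L_\sigma$ has a non-transverse chord, it has only one, and we call $\sigma$ a \emph{birth moment}. Around the projection of this chord there are Darboux charts, smooth in $t$ near $\sigma$, in which $J_t$ is standard and the two sheets are the zero section of $T^*\R^n$ and the graph of the differential of
\begin{equation}\label{birth.eq}
\tfrac13q_1^3-\tau(t)\,q_1+Q(q_2,\dots,q_n).
\end{equation}
Here $Q$ is a non-degenerate quadratic form and $\tau$ has a simple zero at $\sigma$.
\end{itemize}

An isotopy with chord generic ends can be perturbed, relative to its ends, to satisfy the conditions on $L_t$. Indeed, near a chord the two sheets are graphs of differentials of functions that can be perturbed independently, and chords are critical points of the difference. Multijet transversality gives the finiteness statements, and Cerf's normal form \cite{Ce}, lifted to the cotangent bundle, gives the charts. Triple points occur at isolated times when $n=1$, and we allow them. Since the space of compatible structures is contractible, any $J_0$ and $J_1$ that agree outside a compact set can then be joined by a suitable $J_t$.

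Fix $\sigma\in[0,1]$ and times $t_\pm$ near $\sigma$ at which $L_t$ is chord generic. If $\sigma$ is a birth moment, we require $\tau(t_-)<0<\tau(t_+)$. Each transverse chord $c$ of $L_\sigma$ continues to chords $c_\pm$ of $L_{t_\pm}$. At a birth moment $L_{t_+}$ has two further chords $a$ and $b$. There are no others. The \emph{type} of each of these chords is the nearby chord of $L_\sigma$.

\begin{prop}\label{trace.prop}
Let $t_\pm$ be sufficiently close to $\sigma$. Let $J_\pm$ be regular for $L_{t_\pm}$, equal to $J_{t_\pm}$ outside $K$, and sufficiently $C^\infty$-close to $J_{t_\pm}$. Then there is a DGA $\B$, freely generated by the chords of $L_{t_-}$, the chords of $L_{t_+}$, and one generator $\hat c$ of type $c$ for each transverse chord $c$ of $L_\sigma$, such that:
\begin{enumerate}
\item $\A_\pm=\A(L_{t_\pm},J_\pm)$ are sub-DGAs of $\B$;
\item $\pa\hat c=\pm A_-c_-\pm A_+c_++\cdots$ and, at a birth moment, $\pa a=\pm Ab+\cdots$.
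\end{enumerate}
Here $A_\pm,A\in H_1(L)$, and the dots involve only generators of strictly shorter type than the generator on the left.
\end{prop}

\begin{lma}\label{cancel.lma}
In this situation $\B$ is tame isomorphic to a stabilization of $\A_+$, and also to a stabilization of $\A_-$.
\end{lma}

\begin{proof}
The generators outside $\A_+$ form the pairs $(\hat c,c_-)$. Those outside $\A_-$ form the pairs $(\hat c,c_+)$ and, at a birth moment, $(a,b)$. In either case, list the pairs as $(e_i,e_i')$ in non-decreasing order of the length of their type. Then $\pa e_i=\pm A_ie_i'+w_i$, where $w_i$ involves only the sub-DGA and earlier pairs. So the substitution $e_i'\mapsto\pa e_i$ is triangular, and hence a product of elementary automorphisms. In the new generators $\B$ is the sub-DGA with the pairs $(e_i,\pa e_i)$ adjoined. As $\pa(\pa e_i)=0$, this is a stabilization.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main.thm}(2)]
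By (F), we can change $J_0$ outside a large compact set without changing the disks of $L_0$. So we may assume that $J_0=J_1$ outside a compact set, and join $(L_0,J_0)$ to $(L_1,J_1)$ by a generic path.

Put a short interval around each birth moment, and subdivide the compact remainder of $[0,1]$ finely. This gives times $0=t_0<\dots<t_N=1$ such that any two consecutive ones, in some order, are admissible as $t_\pm$ in Proposition~\ref{trace.prop} for some $\sigma$. For $0<i<N$, use Proposition~\ref{trans.prop} to choose a regular structure close enough to $J_{t_i}$ for both adjacent intervals. By Lemma~\ref{cancel.lma}, consecutive DGAs are stable tame isomorphic.
\end{proof}

\section{Moduli spaces}\label{mod.sec}

We list the standard results that we use in Subsection~\ref{setup.sec}. We prove Proposition~\ref{trans.prop} in Subsection~\ref{trans.sec} and Proposition~\ref{dsq.prop} in Subsection~\ref{sign.sec}.

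\subsection{Functional analytic setup}\label{setup.sec}

Give the punctures strip-like ends and use maps of class $W^{1,4}$, with $\bar\pa_J$ taking values in $L^4$. A map near a given disk $u$ sends each boundary point $\zeta$ to the embedded piece of $\Pi(L)$ around $\bar u(\zeta)$. The local theory is therefore that of polygons with boundary on transverse embedded Lagrangians. The following facts belong to that theory; see \cite[\S\S4--5]{AJ} and \cite{AB} for treatments with immersed boundary conditions.

\smallskip\noindent
(S1) \emph{Fredholm theory} \cite[\S\S8, 11]{Se}. The disks are the zeros of a smooth section of a Banach bundle. The operator $D_u$ is Fredholm, and its index is additive under gluing at punctures. In the grading group, $d(u)=|a|-|A(u)b_1\cdots b_m|-1$.

\smallskip\noindent
(S2) \emph{Compactness} \cite{IS}, \cite[\S4]{AJ}. Take a sequence of disks with fixed chords, in fixed compact sets, for a convergent sequence of almost complex structures. A subsequence converges, preserving area and homotopy class, to a stable tree of holomorphic spheres and disks. The boundary lifts of the limit jump only at the punctures and possibly at the nodes. The jumps on the two sides of a node are opposite.

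\smallskip\noindent
(S3) \emph{Orientation lines} \cite[\S11]{Se}, \cite[Chapter 8]{FOOO}; see also \cite[Appendix B]{Sh}. A \emph{cap} at $c$ is a linear Cauchy--Riemann operator on $\HH$ with one positive puncture, where it is asymptotic to the constant problem given by $T_{c^*}P$ and the tangent planes of the two sheets. Its Lagrangian boundary condition carries an orientation and a spin structure extending those of the two planes.

Up to positive factors, the determinant lines of all caps at $c$ are identified with one line $o_c$, of parity $|c|+1$, by three rules. The identification is continuous under deformation. It changes sign when the spin structure is changed relative to the ends. It is preserved when a complex linear operator on a sphere, with its complex orientation, is glued in at an interior point. Gluing caps to the negative punctures of $D_u$ gives a cap at $a$, and hence an isomorphism
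\begin{equation}\label{or.eq}
\det D_u\otimes o_{b_1}\otimes\dots\otimes o_{b_m}\cong o_a .
\end{equation}
These isomorphisms are associative under gluing. Graded lines commute by the Koszul rule.

\smallskip\noindent
(S4) \emph{Gluing} \cite[\S\S9, 12]{Se}, \cite[Chapters 7--8]{FOOO}. Let $u_1$ and $u_2$ be regular rigid disks, with the positive puncture of $u_2$ at the chord of the puncture $p_j$ of $u_1$. This broken disk is the limit of exactly one end of a one-dimensional moduli space. The disks $u$ in that end are obtained by inserting a shrunken copy of $u_2$ at $p_j$. On orientations, gluing acts by the linear gluing isomorphism $\det D_{u_1}\otimes\det D_{u_2}\cong\det D_u$, with the motion of $p_j$ corresponding to translation of $u_2$.

\smallskip\noindent
(S5) \emph{Local forms}. Near any point other than a puncture, in the interior or on the boundary, $u(\zeta)-u(0)=\zeta^k\xi+O(|\zeta|^{k+1})$ for some $k\ge1$ and $\xi\ne0$. Solutions of linear Cauchy--Riemann equations obey unique continuation \cite[\S2.3]{MS}, \cite{IS}.

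On an end $[0,\infty)\times[0,1]\ni(s,t)$, use coordinates centered at the double point with $J(0)=i$. Then $e^{\lambda s}u(s,\cdot)$ converges, with all derivatives and at an exponential rate, to an eigenfunction of $i\pa_t$ with eigenvalue $\lambda>0$. The boundary conditions are the tangent planes of the two sheets \cite[Theorem B]{RS}. Likewise, let $\eta\not\equiv0$ be a decaying solution of $\pa_s\eta-i\pa_t\eta+S\eta=0$ with these boundary conditions, where $S$ and its derivatives decay exponentially. Then $e^{\kappa s}\eta(s,\cdot)$ converges uniformly to an eigenfunction of $-i\pa_t$ with eigenvalue $\kappa>0$ \cite{AN,RS}.

\smallskip\noindent
(S6) \emph{Monotonicity at the boundary} \cite[\S4.7]{Si}. Suppose the Lagrangian is embedded near a compact set $Z$. Then there is $\hbar>0$ such that a disk which meets $Z$ and leaves a given neighborhood of $Z$ has area at least $\hbar$. The bound is uniform under $C^\infty$-small perturbations of the Lagrangian and of $J$.

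\subsection{Transversality}\label{trans.sec}

\begin{proof}[Proof of Proposition~\ref{trans.prop}]
For $a\in\mathcal C$, choose a unitary basis of $T_{a^*}P$ in which the lower and upper tangent planes are $\R^n$ and $\bigoplus_je^{-i\pi\beta_j}\R$, with $0<\beta_j<1$. Changing $J$ in the $j$th coordinate line changes $\beta_j$ alone. So after a small perturbation,
\begin{equation}\label{irr.eq}
1,\beta_1,\dots,\beta_n\ \text{ are linearly independent over }\mathbb Q .
\end{equation}
From now on we use only variations $Y$ of $J$ that are supported in $U$ and vanish at the double points. They preserve \eqref{irr.eq}.

Apply the Sard--Smale theorem to a dense Banach space of such variations, as in \cite[\S3.2]{MS}. It suffices to reach a contradiction from the following: $u$ is a disk with positive puncture at $a$, and $\eta\ne0$ is an element of the cokernel of $D_u$ that is orthogonal to $Y(u)\circ du\circ i$ for every such $Y$. By elliptic regularity, $\eta$ is smooth up to the boundary away from the punctures.

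Take Darboux coordinates at $a^*$ extending the chosen basis. Let $Y$ be a variation of $J$ defined near $a^*$, with $Y(0)\xi=M\bar\xi$. The complex symmetric matrix $M$ is arbitrary, and we choose it below. Let $\Omega$ be the $2$-form given in conformal coordinates by $\langle\eta(\pa_s),Y(u)\pa_tu\rangle\,ds\wedge dt$. Let $\chi\ge0$ be a non-zero smooth function supported in $(1,2)$. For small $r>0$ the variation $\chi(|\cdot|/r)Y$ is allowed, so
\begin{equation}\label{zero.eq}
\int\chi(|u|/r)\,\Omega=0 .
\end{equation}
By \eqref{area.eq}, no negative puncture maps to $a^*$. By (S5), $u^{-1}(a^*)$ is then finite. So \eqref{zero.eq} is the sum of a contribution from the positive end and one from each point of $u^{-1}(a^*)$.

\emph{The points of $u^{-1}(a^*)$.} Take a disk or half-disk coordinate $\zeta$ at such a point, and let $k$ be the order of vanishing of $u$. Put $r=\rho^k$ and $\zeta=\rho\zeta'$. The map $\rho^{-k}u(\rho\zeta')$ is smooth in $(\rho,\zeta')$, including at $\rho=0$. Since $|u|\ge\mathrm{const}\cdot|\zeta|^k$, the integrand is supported in a fixed bounded set of $\zeta'$. The contribution is thus a smooth function of $\rho\ge0$. Together these points contribute a smooth function of $r^{1/N}\ge 0$, for some integer $N$.

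\emph{The positive end.} Choose a unitary frame along the end that makes the boundary conditions constant and tends exponentially to the coordinate frame. In it $D_u=\pa_s+i\pa_t+S$, with $S$ decaying exponentially, and $\eta=\eta(\pa_s)$ solves the adjoint equation. By (S5),
\[
u=e^{-\lambda(s+it)}\bigl(v+o(1)\bigr),\qquad \eta=e^{-\kappa(s-it)}\bigl(w+o(1)\bigr),
\]
where $v,w\in\R^n$ are non-zero, $\lambda,\kappa>0$, and the first formula may be differentiated. The boundary condition at $t=1$ gives $\lambda\in\pi(\beta_j+\Z)$ and $\kappa\in\pi(-\beta_l+\Z)$ for some $j$ and $l$. By \eqref{irr.eq}, both $\kappa/\lambda$ and $(\lambda-\kappa)/\pi$ are irrational. On the end,
\[
\Omega=\lambda e^{-(\lambda+\kappa)s}\Bigl(\operatorname{Re}\bigl(i\,e^{i(\lambda-\kappa)t}\,w^TMv\bigr)+o(1)\Bigr)\,ds\wedge dt .
\]
Translating $s$ by $\lambda^{-1}\log(1/r)$, we find that the end contributes $r^{1+\kappa/\lambda}(C+o(1))$, where
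\[
C=\lambda\operatorname{Re}\Bigl(i\,w^TMv\int_0^1e^{i(\lambda-\kappa)t}dt\Bigr)\int_\R\chi\bigl(e^{-\lambda s}|v|\bigr)e^{-(\lambda+\kappa)s}\,ds .
\]
Both integrals are non-zero. Taking $M$ to be a suitable complex multiple of $wv^T+vw^T$, we get $C\ne0$.

By \eqref{zero.eq}, a smooth function of $r^{1/N}$ is now asymptotic to $-Cr^{1+\kappa/\lambda}$ as $r\to0$. The exponent is irrational, so this contradicts Taylor's theorem.
\end{proof}

\subsection{Signs and gluing}\label{sign.sec}

Let $\T$ be the line $\R$ in odd degree. Write $o_c=\T\otimes\bar o_c$, so that $\bar o_c$ has the parity of $|c|$, and orient each $\bar o_c$. Let $\N$ be the quotient of $\tM$ by translations only. At a regular disk,
\[
\det D_u\otimes\T^{\otimes m}=\det T\tM=\T\otimes\det T\N .
\]
On the left the factors $\T$ move the punctures, and on the right $\T$ is translation. Pair the $j$th factor $\T$ with $\bar o_{b_j}$, apply \eqref{or.eq}, and cancel the leading $\T$. This gives
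\begin{equation}\label{orN.eq}
\det T\N\otimes\bar o_{b_1}\otimes\dots\otimes\bar o_{b_m}\cong\bar o_a ,
\end{equation}
which orients $\N$. A rigid disk is an orbit of the dilations in $\N$. Its sign is $+1$ if dilation is positively oriented, and $-1$ otherwise.

\begin{proof}[Proof of Proposition~\ref{dsq.prop}]
By \eqref{area.eq}, only finitely many words $b_1\cdots b_m$ occur. Consider a limit, as in (S2), of disks of expected dimension $d\le1$. It has no spheres, since $\omega$ is exact.

Root the tree at the positive puncture, and consider the branch cut off by a node. Its area is non-negative, and its original punctures are negative. By Stokes' theorem, either the node is a positive corner of the branch, or the branch is constant and has no corners. Stability excludes the second case. So each component has one positive corner, and its other special points are negative corners. A constant component has equally many corners of each sign, so it would be unstable. The limit is therefore a tree of disks $u_1,\dots,u_k$ in our sense, and (S1) gives
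\[
d(u_1)+\dots+d(u_k)=d-(k-1).
\]
Since $J$ is regular, every $d(u_i)\ge0$. Hence the rigid disks form a compact $0$-manifold, and $\pa$ is defined. It has degree $-1$ by (S1). With (S4), we also see that the one-dimensional spaces $\M$ are compactified by the pairs $(u_1,u_2)$ of rigid disks joined at a puncture $p_j$. These pairs are the terms of $\pa^2a$.

It remains to compare signs. Substitute \eqref{orN.eq} for $u_2$ into the $j$th slot of \eqref{orN.eq} for $u_1$. By (S3) and (S4), the result is \eqref{orN.eq} for the glued disk, once the odd line $\det T\N_2$ is moved past $\bar o_{b_1},\dots,\bar o_{b_{j-1}}$. So gluing $\N_1\times\N_2\to\N$ changes orientation by $(-1)^{|b_1|+\dots+|b_{j-1}|}$. Dilating both factors dilates the glued disk, while shrinking $u_2$ moves it towards the boundary of $\M$. Up to a universal sign, this boundary point therefore counts as
\[
(-1)^{|b_1|+\dots+|b_{j-1}|}\operatorname{sign}(u_1)\operatorname{sign}(u_2),
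\]
which is its coefficient in $\pa^2a$. Since the class $A(u)$ is locally constant and additive under gluing, $\pa^2a=0$.
\end{proof}

\section{The trace of a short isotopy}\label{trace.sec}

This section proves Proposition~\ref{trace.prop}. The algebra $\B$ is the DGA of the Legendrian submanifold built in Subsection~\ref{constr.sec}. Part (1) is proved in Subsection~\ref{ends.sec} and part (2) in Subsection~\ref{small.sec}.

\subsection{Construction}\label{constr.sec}

Parametrize $L_t$ by embeddings $\iota_t\colon L\to P\times\R$. Choose a compactly supported function $H$ on $P\times\R$ that equals the constant $z(q)$ near each chord endpoint $q$ of $L_\sigma$. Let $\psi_s$ be the contact flow with Hamiltonian $H$. Near $q$, and for small $s$, it is vertical translation by $sz(q)$.

Around the multiple points of $\Pi(L_\sigma)$ choose disjoint small closed balls $B\subset K$. Near each $B$, the set $\Pi(L_\sigma)$ consists of embedded disks, the \emph{sheets}, which meet only at the center and whose lifts lie where $H$ is locally constant. At a birth moment, the ball of the non-transverse chord is taken inside the charts of \eqref{birth.eq}.

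Let $I=(-2,2)$. Let $f\colon I\to\R$ equal $\frac12(|x|-1)^2$ for $|x|\ge\frac12$, and let its only other critical point be a non-degenerate maximum at $0$. Let $t(x)=t_-+\phi(x)(t_+-t_-)$, where $\phi$ is a fixed cutoff function equal to $0$ for $x\le\frac14$ and to $1$ for $x\ge\frac12$. For small $\epsilon>0$ put $j_x=\psi_{\epsilon f(x)}\circ\iota_{t(x)}$. The \emph{trace} $\Lambda$ is the image of
\[
L\times I\to P\times\C\times\R,\qquad (q,x)\mapsto\bigl(\Pi(j_x(q)),\ x+iy,\ z(j_x(q))\bigr),
\]
where $y=\alpha(\pa_xj_x(q))$. It is embedded, and Legendrian for $\alpha-y\,dx$. It has the product spin structure, and $H_1(\Lambda)=H_1(L)$. We have
\begin{equation}\label{y.eq}
y=\epsilon f'(x)\,H(j_x(q))+O(|t_+-t_-|),
\end{equation}
and the error term is supported in $\frac14\le x\le\frac12$.

We choose the parameters in this order, each sufficiently small in terms of the earlier ones: $\epsilon$; the distances $|t_\pm-\sigma|$; the distances from $J_\pm$ to $J_{t_\pm}$; and a final perturbation described below. In particular, $|y|<1$ on $\Lambda$.

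A chord of $\Lambda$ is a chord of some $j_x(L)$ whose endpoints have the same $y$. It is close to a chord $c$ of $L_\sigma$, its \emph{type}. By \eqref{y.eq}, the two values of $y$ differ by $\epsilon\ell(c)f'(x)$ plus the error term. Since $f'\ne0$ on $[\frac14,\frac12]$, this difference vanishes only at $x=-1,0,1$. So the chords of $\Lambda$ are the chords of $L_{t_\pm}$ over $x=\pm1$, and a copy $\hat c$ of each $c_-$ over $x=0$. Near each double point, the two sheets are products of sheets of $\Pi(L_{t_\pm})$ with the graphs of $\epsilon z(c^+)f'$ and $\epsilon z(c^-)f'$. Thus $\Lambda$ is chord generic. Over $x=\pm1$ we use the base paths of $L_{t_\pm}$, extended along $I$.

Let $J(x)$, $x\in\R$, equal $J_-$ for $x\le\frac14$ and $J_+$ for $x\ge\frac12$. Choose it $C^\infty$-close to the constant family $J_\sigma$ and equal to $J_\sigma$ outside $K$. Give $P\times\C$ the structure $J(x)\oplus i$. Finally, use Proposition~\ref{trans.prop} to perturb this structure inside $K\times\{|x|<\frac14,\ |y|<1\}$, so that all disks with positive puncture at a chord $\hat c$ are regular. Call the result $\hat J$.

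\subsection{Disks over the minima}\label{ends.sec}

\begin{lma}\label{ends.lma}
Every disk of $(\Lambda,\hat J)$ lies over the square $|x|,|y|\le1$, and $(\Lambda,\hat J)$ is confined. The disks with positive puncture over $x=\pm1$ are exactly the disks of $(L_{t_\pm},J_\pm)$, placed in $P\times\{\pm1\}$. This correspondence preserves the degrees of chords, expected dimension, regularity and signs.
\end{lma}

\begin{proof}
\emph{Position.} Let $v=x+iy$ be the $\C$-component of a disk. It is holomorphic wherever $|x|>\frac14$ or $|y|>1$. So $|y|\le1$ by the maximum principle.

By \eqref{y.eq}, the boundary values of $v$ meet the line $x=1$ only at the point $1$. Suppose $v\not\equiv1$. Then $v$ is an open map near every interior point that it sends to this line. Its image therefore meets each half-line $\{x=1,\ \pm y>0\}$ in an open, closed and bounded subset, which must be empty. By openness again, no interior point maps to $1$. So $x-1$ has constant sign in the interior. The same holds at $x=-1$. In particular, a disk with positive puncture over $x=0$ lies over $|x|\le1$.

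Now let the positive puncture lie over $x=1$; the case $x=-1$ is the same. The upper and lower sheets project to lines through $1$, at angles $\frac\pi2>\vartheta_+>\vartheta_->-\frac\pi2$. In a half-disk coordinate $\zeta$ at the puncture, write
\[
v-1=e^{i\vartheta_+}\zeta^{\gamma}F(\zeta),\qquad \pi\gamma=\pi-(\vartheta_+-\vartheta_-)\in(0,\pi).
\]
Then $F$ is real on the boundary, and by reflection it is holomorphic at $0$. Suppose $F\not\equiv0$. Along a small half-circle, the argument of $v-1$ starts at $\vartheta_+$ modulo $\pi$ and increases by at least $\pi\gamma$. It passes through the vertical direction, so $x-1$ changes sign, which is impossible. Hence $v\equiv1$, and the disk is a disk of $(L_{t_+},J_+)$.

The $P$-component of any disk is $J_\sigma$-holomorphic over $P\setminus K$, with area bounded by \eqref{area.eq}. So (F) shows that $(\Lambda,\hat J)$ is confined.

\emph{Linearization.} At a disk $u$ in $P\times\{\pm1\}$, the linearized operator is $D_u\oplus D^\perp$. Here $D^\perp$ is $\bar\pa$ on functions with boundary values in the lines $\R(1+ik)$, where $k=\epsilon H\circ\bar u$. The real function $k$ is constant on either side of each puncture. It jumps up at the positive puncture and down at the negative ones. We claim that $D^\perp$ is invertible for every such function $k$ and every $m\ge0$.

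Let $g$ be holomorphic, with bounded imaginary part equal to $\arctan k$ on the boundary. At a puncture $|e^g|$ is comparable to $|\zeta|^\delta$, where $-1<\delta<0$ at the positive puncture and $0<\delta<1$ at the negative ones. If $\xi$ lies in the kernel, then $e^{-g}\xi$ is real on the boundary and reflects to a meromorphic function on the sphere. It has no poles and vanishes at the positive puncture, so $\xi=0$. An element of the cokernel is a holomorphic $1$-form $\eta$ that is $o(|d\zeta/\zeta|)$ at the punctures and for which $e^g\eta$ is real on the boundary. This form reflects to a meromorphic form on the sphere with at most one pole, a simple one at the positive puncture. So $\eta=0$, which proves the claim. Expected dimension and regularity are therefore preserved.

\emph{Degrees and signs.} Given a cap for a chord of $L_{t_\pm}$, add an operator $D^\perp$ with $m=0$, whose boundary condition is framed by $1+ik$. The result is a cap for the same chord of $\Lambda$. As the new summand is invertible, the index is unchanged and the determinant lines are identified. This identification commutes with the three rules in (S3), since they can be applied to the first summand alone. So it identifies the two lines $o_c$, and we orient them alike.

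When such caps are glued to $D_u\oplus D^\perp$, the second summand becomes an operator $D^\perp$ with $m=0$. These operators are all invertible, and their functions $k$ form a convex set. Hence the isomorphisms \eqref{or.eq} for $L_{t_\pm}$ and for $\Lambda$ coincide, and so do the signs.
\end{proof}

By the lemma, $\hat J$ is regular. Proposition~\ref{dsq.prop} gives a DGA $\B=\A(\Lambda,\hat J)$ with sub-DGAs $\A_\pm$. This proves Proposition~\ref{trace.prop}(1).

\subsection{Small disks}\label{small.sec}

Only one kind of disk has to be counted.

\begin{lma}\label{lune.lma}
Let $V_\pm$ be Lagrangian disks in an exact symplectic manifold $X$ that meet in a single point $o$, transversely. Let $\gamma_\pm\subset\C$ be transverse graphs over an interval, and let $\Delta$ be the bigon between two consecutive intersection points. Give $X\times\C$ a structure $J\oplus i$. Fix a compact neighborhood $Z$ of $\{o\}\times\Delta$ that avoids the boundaries of $V_\pm\times\gamma_\pm$.

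Then there is exactly one strip in $Z$ that has one side on each of $V_\pm\times\gamma_\pm$ and joins the two corners of $\{o\}\times\Delta$. It is regular and rigid. This remains true after a $C^\infty$-small perturbation of the Lagrangians and of the almost complex structure.
\end{lma}

\begin{proof}
Consider such a strip, possibly broken. The $X$-component of each piece has area zero by Stokes' theorem, so it is constant. By counting winding numbers, the $\C$-components have total degree $1$ over the interior of $\Delta$, and $0$ over the other components of $\C\setminus(\gamma_+\cup\gamma_-)$. So there is one piece, and it is the Riemann map $v$ onto $\Delta$.

The linearization is a direct sum. The first summand has constant coefficients and transverse constant boundary conditions, so it is invertible. Dividing by the nowhere vanishing function $\pa_sv$ turns the second summand into $\bar\pa$ on the strip with real boundary conditions, allowing exponential growth at rates in $(0,\pi)$. This operator is onto, and its kernel is $\R$.

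A small perturbation of the two transverse Lagrangians can be undone by a small diffeomorphism, so we need only perturb the almost complex structure. By (S2) and the first paragraph, every strip for the perturbed structure is close to the one just found. The implicit function theorem gives exactly one such strip.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{trace.prop}(2)]
The product $\Pi(L_\sigma)\times I$ is embedded near each $\pa B\times\C$. For small values of the parameters, the projection of $\Lambda$ and the structure $\hat J$ are close to this product and to $J_\sigma\oplus i$. By (S6) and Lemma~\ref{ends.lma}, there is $\hbar>0$, independent of the parameters, such that every disk meeting some $\pa B\times\C$ has area at least $\hbar$. Take $\hbar$ smaller than the length of every chord of $L_\sigma$. Then take the parameters so small that each chord of $\Lambda$ has length within $\hbar/4$ of that of its type.

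Suppose a disk has its positive puncture at $e$ and a negative puncture at $e'$, where the type of $e'$ is at least as long as that of $e$. By \eqref{area.eq}, its area is less than $\hbar/2$ and it has no other negative puncture. So it is a strip inside one $B\times\C$. Each side stays on one sheet, so $e'$ has the same type as $e$. Also $e'\ne e$, by \eqref{area.eq}. It remains to count the strips in $B\times\C$ from $\hat c$ to $c_\pm$ and from $a$ to $b$.

Let $c$ be a transverse chord of $L_\sigma$, with sheets $V_\pm$. If we set $t_-=t_+=\sigma$, the two corresponding sheets of the trace become $V_\pm\times\operatorname{graph}(\epsilon z(c^\pm)f')$. The two graphs bound one bigon over $[-1,0]$ and one over $[0,1]$. Both have their positive corner at $x=0$, where the chord is longest. With $\epsilon$ fixed, the actual sheets and $\hat J$ are a small perturbation of this model and of $J_\sigma\oplus i$. By Lemma~\ref{lune.lma}, there is exactly one strip from $\hat c$ to $c_-$ and exactly one from $\hat c$ to $c_+$.

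At a birth moment, Lemma~\ref{ends.lma} shows that a strip between the two new chords is a $J_+$-holomorphic strip in $B$. In the chart \eqref{birth.eq} for $t=t_+$, the sheets are $\R\times\R^{n-1}$ and $\operatorname{graph}(q_1^2-\tau)\times\operatorname{graph}(dQ)$, and $J_+$ is a small perturbation of the standard structure. The bigon in the first factor is small, so it lies in $B$. Lemma~\ref{lune.lma} gives exactly one strip, from the longer new chord $a$ to the shorter one $b$.

Each of these strips is rigid and contributes a coefficient $\pm A$ with $A\in H_1(L)$. This proves Proposition~\ref{trace.prop}, and with it Theorem~\ref{main.thm}.
\end{proof}

\end{document}
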